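# Temperature inversion after quenches in a long-range interacting system: A proof, an amplitude and a threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Must a long-range interacting system that is quenched out of thermal equilibrium become hotter in its outskirts than at its centre? Simulations of the Hamiltonian mean-field model suggest that it generically does. We address the question analytically for the nonlinear Vlasov dynamics of this model. At low temperature we compute the amplitude of the inversion for quenches of any size and couplings of any strength. Inversion occurs whenever the final field $h$ and coupling $J$ obey $h+2J>0$. Beyond this threshold, damping of the collective oscillation reverses the effect. At arbitrary temperature we prove a sign law, valid for weak couplings and for weak quenches: loosening the confinement produces a cold core and a hot halo, while tightening it produces the opposite. Temperature inversion is therefore robust, but not universal.

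## 1. Introduction

A system with long-range interactions that is disturbed from thermal equilibrium typically settles into a quasistationary state (QSS), whose temperature need not be uniform. Gupta and Casetti [1] simulated sudden changes (quenches) of the field and of the coupling in the Hamiltonian mean-field (HMF) model [2]. They found *temperature inversion*: the sparse outer regions were hotter than the dense inner ones. They proposed that this is generic. Following [3,4], they attributed it to wave-particle interaction combined with Scudder's velocity filtration [5].

The evidence for inversion after a sudden perturbation has remained numerical. Some simulations show only a partial inversion [4], and collective oscillations have been reported not to suffice for it [6]. Analytical temperature profiles are available when a suprathermal distribution is imposed or is maintained by driving [5,7,8]. For isolated systems, QSSs are often approximated by averaging the initial state over the orbits of a fixed potential [9,10,11], or by linear response [12]. Rigorous results on damping near inhomogeneous HMF states concern the linearized equation [13], or perturbations of size $\varepsilon$ supported inside the separatrix, up to times of order $1/\varepsilon$ [14]. To our knowledge, it has not been proved that a quench produces inversion, and no criterion for it is known.

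In this paper we supply both. Theorem 1 gives the amplitude of the inversion at low temperature, with neither the quench nor the interaction assumed small. It isolates the contribution of the wave-particle interaction, which can have either sign. Theorem 2 shows that, at any temperature, the orbit-averaged profile crosses the initial temperature exactly once, in a direction fixed by the sign of the quench. We then show that the nonlinear dynamics obeys this law in two regimes, and we exhibit quenches that never produce inversion. The tools are classical: averaging [15], the bound on entropy by second moments [16], total positivity [17], energy-Casimir estimates [18] and Wiener's theorem [19].

The paper is organized as follows. Section 2 defines the model and a measure of inversion. Section 3 treats low temperatures, and Sec. 4 arbitrary temperatures. Conclusions and open issues are collected in Sec. 5.

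## 2. The HMF model and the quench protocol

The model describes $N$ particles on a circle, with Hamiltonian
$$
H=\sum_i\frac{p_i^2}{2}+\frac{J}{2N}\sum_{i,j}[1-\cos(\vartheta_i-\vartheta_j)]-h\sum_i\cos\vartheta_i .
$$
We take $N\to\infty$ at fixed time, so that the single-particle distribution $f$ obeys the Vlasov equation [20]. We consider *even* distributions, $f(-\vartheta,-p)=f(\vartheta,p)$, a symmetry that the dynamics preserves. Then
$$
\partial_tf+p\,\partial_\vartheta f-b(t)\sin\vartheta\,\partial_pf=0,\qquad b=h+Jm,\qquad m=\langle\cos\vartheta\rangle , \tag{1}
$$
where $\langle\cdot\rangle$ is the average over $f(t)$. The solution is smooth and is transported by an area-preserving flow. It conserves the energy $\langle p^2\rangle/2-hm-Jm^2/2$ and the Casimirs $\iint G(f)$. For $h=0$ and $J>0$, Eq. (1) also describes atoms in an optical cavity in the dissipationless limit, with $J$ set by the pump [1,21].

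Put $y=1-\cos\vartheta$, the height in the potential well, and $Y=\langle y\rangle=1-m$. The system starts in inhomogeneous equilibrium at temperature $T=1/\beta$, with parameters $h_0\ge0$ and $J_0$:
$$
f_0=Z^{-1}e^{-\beta(p^2/2+b_0y)},\qquad b_0=h_0+J_0m_0>0 . \tag{2}
$$
At $t=0$ the parameters jump to $(h,J)$.

As in [1], the profiles are $n(\vartheta)=\int f\,dp$ and $T(\vartheta)=\int p^2f\,dp/n(\vartheta)$. We measure inversion by the covariance between local temperature and height,
$$
\mathcal I=\int n(\vartheta)\,T(\vartheta)\,(y-Y)\,d\vartheta=\langle p^2y\rangle-\langle p^2\rangle Y . \tag{3}
$$
It vanishes in equilibrium. It is positive when the outer regions are, on balance, the hotter ones.

## 3. Temperature inversion at low temperature

Fix $h_0,J_0,h,J$ such that $B_0=h_0+J_0$ and $B=h+J$ are positive and different. Define $\omega=\sqrt B$, $\kappa=J/B$, and
$$
E=\frac{p^2}{2}+By,\qquad w=\frac{p^2}{2}-By+i\omega p\sin\vartheta,\qquad \bar E=\langle E\rangle,\qquad W=\langle w\rangle .
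$$
These variables satisfy
$$
y=\frac{E-\operatorname{Re}w}{2B},\quad p^2=E+\operatorname{Re}w,\quad p\sin\vartheta=\frac{\operatorname{Im}w}{\omega},\quad |w|^2=E^2-Bp^2y^2 . \tag{4}
$$
In particular $m=1-(\bar E-\operatorname{Re}W)/2B$. We shall see that $W$ rotates at frequency close to $2\omega$. Thus $\rho(t)=|W(t)|/|W(0)|$ is the surviving fraction of the amplitude of the magnetization oscillation. Let $\mathcal I(t)$ be the quantity (3) for the distribution averaged over one period, $[t,t+\pi/\omega]$.

**Theorem 1.** *There are constants $c,C>0$, depending only on $h_0,J_0,h,J$, such that for all sufficiently small $T$ and all $0\le t\le cT^{-3/2}$,*
$$
\left|\,\mathcal I(t)-\frac{T^2}{16B}\Big(1-\frac{B}{B_0}\Big)^2\Big[1+\kappa\big(1-\rho(t)^2\big)\Big]\right|\le CT^3(1+Tt)^2 \tag{5}
$$
*and $\rho(t)^2\le1+CT$. If $h+2J>0$, then after decreasing $c$,*
$$
\mathcal I(t)\ge\frac{T^2}{32B}\Big(1-\frac{B}{B_0}\Big)^2\min(1,1+\kappa)>0 \tag{6}
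$$
*throughout this interval.*

The spread of the particle frequencies is of order $T$, so dephasing takes a time of order $1/T$. The theorem thus covers a diverging number, of order $T^{-1/2}$, of dephasing times. It makes no assumption on whether the oscillation is damped.

### 3.1. Proof of Theorem 1

Below, $C$ denotes constants independent of $T$ and $t$, and a star denotes complex conjugation.

*Step 1: Initial values and equations of motion.* Laplace's method applied to (2) gives $b_0=B_0+O(T)$, $\langle E^k\rangle=O(T^k)$, $Y=T/2B_0+O(T^2)$ and $\langle y^2\rangle=3T^2/4B_0^2+O(T^3)$. The momentum is Gaussian and independent of $\vartheta$. Hence, at $t=0$,
$$
\bar E=\frac T2\Big(1+\frac B{B_0}\Big)+O(T^2),\quad W=\frac T2\Big(1-\frac B{B_0}\Big)+O(T^2),\quad \langle E^2\rangle=2\bar E^2+|W|^2+O(T^3). \tag{7}
$$

Along a trajectory, $\dot p=-(B-JY)\sin\vartheta$. Using $\sin^2\vartheta=2y-y^2$, we obtain the exact equations
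$$
\dot E=JYp\sin\vartheta,\qquad \dot w=2i\omega w+R, \tag{8}
$$
$$
R=JYp\sin\vartheta+i\omega\left(-2Ey+3By^2+2JYy-JYy^2\right).
$$

The conserved energy is $\bar E-JY^2/2$ up to a constant, so $BY-JY^2/2\le CT$. Since $Y(t)$ is continuous and $Y(0)=O(T)$, it follows that for all times
$$
Y\le CT,\qquad \bar E(t)=\bar E(0)+O(T^2),\qquad |W|\le\bar E\le CT . \tag{9}
$$

We now work on a time interval, contained in $[0,cT^{-3/2}]$, on which
$$
\langle E^2\rangle\le KT^2 . \tag{10}
$$
The constant $K$ is chosen in Step 4, and $C$ may depend on it. With $x=E+T$, we have
$$
|\dot E|\le CTE,\qquad |R|\le Cx^2,\qquad |\dot{\bar E}|+|\dot W-2i\omega W|\le CT^2 . \tag{11}
$$

*Step 2: Removal of oscillating terms.* Assign charge $+1$ to $w$ and $W$, charge $-1$ to their conjugates, and charge $0$ to $E$ and $\bar E$. Let $M$ be a cubic monomial in these variables, of total charge $q$, containing at least one of the factors $\bar E,W,W^*$. By (9) and (11),
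$$
|M|\le CTx^2,\qquad |\dot M-2i\omega qM|\le CTx^3 .
$$
Write $X\simeq X'$ if, along each trajectory, $X-X'=\dot U+V$ with $|U|\le CTx^2$ and $|V|\le CTx^3$. Then $M\simeq0$ whenever $q\ne0$.

By (4), $JY=\kappa(\bar E-\operatorname{Re}W)/2$, and so $d(E^2)/dt=(\kappa/\omega)E(\bar E-\operatorname{Re}W)\operatorname{Im}w$. Keeping the terms of charge zero,
$$
\frac{d}{dt}E^2\simeq-\frac{\kappa}{2\omega}E\operatorname{Im}(W^*w). \tag{12}
$$

Next consider $\operatorname{Re}(W^*R)$. The last term of $R$ contributes $O(T^2E^2)\simeq0$. The remaining terms have the following parts of charge $+1$:

- $JYp\sin\vartheta$ gives $-i\kappa\bar Ew/4\omega$;
- $i\omega(-2Ey+3By^2)$ gives $-iEw/4\omega$;
- $2i\omega JYy$ gives $-i\kappa(\bar Ew+EW)/4\omega$.

Their sum is $-i[(E+2\kappa\bar E)w+\kappa EW]/4\omega$. Therefore
$$
\operatorname{Re}(W^*R)\simeq\frac{E+2\kappa\bar E}{4\omega}\operatorname{Im}(W^*w). \tag{13}
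$$

*Step 3: Particle energies grow slowly.* By (8) and (11), $d\operatorname{Re}(W^*w)/dt=\operatorname{Re}(W^*R)+O(T^2x)$. Form the combination $E^2+2\kappa\operatorname{Re}(W^*w)$. The terms proportional to $E\operatorname{Im}(W^*w)$ in (12) and (13) cancel, and we obtain
$$
|\dot\Psi|\le C(T^2x+Tx^3),\qquad \Psi=E^2+2\kappa\operatorname{Re}(W^*w)-U+K'T^2,
$$
for some $U$ with $|U|\le CTx^2$. For a suitable constant $K'$ and small $T$, we have $x^2/C\le\Psi\le Cx^2$.

As long as $x\le\sqrt T$, this gives $|d\sqrt\Psi/dt|\le CT^2$, and hence
$$
x(t)\le C\,[x(0)+T^2t].
$$
If $c$ is small, a particle with $x(0)\le c\sqrt T$ therefore stays below $\sqrt T$ on our interval. Distinguishing the cases $x(0)\ge T^2t$ and $x(0)<T^2t$, we find for such a particle
$$
x(t)^3\le Cx(0)^3+CT^2t\,x(t)^2 .
$$

The other particles lie in the tail of (2), whose weight is exponentially small in $T^{-1/2}$. By (8) and (9) they obey $\sqrt{E(t)}\le\sqrt{E(0)}+CTt$, so their contribution to $\langle x^3\rangle$ is $O(T^3)$. Using (10), we conclude that
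$$
\langle x^3\rangle\le CT^3(1+Tt). \tag{14}
$$

*Step 4: An approximate invariant.* We have $d|W|^2/dt=2\langle\operatorname{Re}(W^*R)\rangle$ and $\langle\operatorname{Im}(W^*w)\rangle=0$. Averaging (12) and (13) over the particles, the resonant terms cancel in the derivative of
$$
\Lambda=\langle E^2\rangle+\kappa|W|^2 .
$$
The remainders are bounded by (10) and (14), which gives
$$
|\Lambda(t)-\Lambda(0)|\le CT^3(1+Tt)^2 . \tag{15}
$$

By (7), (9) and (15), $\langle E^2\rangle\le[K_0+C(T+c^2)]T^2$, where $K_0$ does not depend on $K$. Choose $K=K_0+2$, and then take $c$ and $T$ so small that $C(T+c^2)\le1$. This improves (10) strictly. By continuity, (10), (14) and (15) hold on all of $[0,cT^{-3/2}]$.

*Step 5: The oscillation cannot grow.* Let $\Sigma$ be the covariance matrix of $(\vartheta,p)$, with $\vartheta\in[-\pi,\pi]$. Gaussians maximize entropy at given covariance, so
$$
-\iint f\ln f\le\ln\big(2\pi e\sqrt{\det\Sigma}\big).
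$$
The left side is conserved and equals $\ln(2\pi eT/\sqrt{B_0})+O(T)$. Hence $B\det\Sigma\ge T^2B/B_0-CT^3$.

On the other hand, $\vartheta^2=2y+O(E^2)$ and $p\vartheta=p\sin\vartheta+O(E^2)$. Equations (4) and (10) then give
$$
B\det\Sigma=\bar E^2-|W|^2+O(T^3).
$$
By (7), $\bar E(0)^2-|W(0)|^2=T^2B/B_0+O(T^3)$. Together with (9), this yields $|W(t)|^2\le|W(0)|^2+CT^3$, that is, $\rho^2\le1+CT$.

*Step 6: The covariance.* By (4),
$$
p^2y=\frac{E^2-\operatorname{Re}(w^2)}{4B}+O(E^3).
$$
By (8) and (11), the average of $W$ over a period is $O(T^2)$. The average of $\langle w^2\rangle$ is $O(T^3(1+Tt))$, by (14), and $\langle E^2\rangle$ changes by $O(T^3)$ during the period. Decreasing $c$ so that the period lies in our interval, we get
$$
\mathcal I(t)=\frac{\langle E^2\rangle-2\bar E^2}{4B}+O\big(T^3(1+Tt)\big).
$$
Equations (7), (9) and (15) show that the numerator equals
$$
|W(0)|^2+\kappa\big(|W(0)|^2-|W(t)|^2\big)+O\big(T^3(1+Tt)^2\big).
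$$
This proves (5).

Finally, $h+2J>0$ means $\kappa>-1$. The bracket in (5) is then at least $\min(1,1+\kappa)-CT$, while the error is at most $C(T+c^2)T^2$. This proves (6). ∎

### 3.2. The ferromagnetic case and atoms in an optical cavity

For $J>0$ and $h\ge0$, the condition $h+2J>0$ always holds. At sufficiently low temperature, every quench that changes $B$ produces inversion, whether it loosens or tightens the confinement.

The two terms in the bracket of (5) have different origins. The first is present even for independent particles in a fixed well. The second is proportional to the part of $|W|^2$ that has been lost, and it measures the wave-particle effect proposed in [4]. If the oscillation dies out, the bracket becomes
$$
1+\kappa=\frac{h+2J}{h+J}. \tag{16}
$$
For a quench of the coupling in zero field, which is the protocol relevant to cavity atoms, the interaction therefore doubles the inversion.

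### 3.3. The antiferromagnetic case

For $J<0$, the wave-particle term opposes inversion. Inversion is still guaranteed when $|J|<h/2$, a range that includes the parameters $J=-1$, $h=10$ of [1].

For $h/2<|J|<h$, the bracket in (5) becomes negative as soon as $\rho^2<1-1/|\kappa|$. Within the range of validity of (5), a state whose oscillation has died out is then hotter inside than outside. Thus $h+2J=0$ is the exact low-temperature threshold for inversion in such relaxed states.

## 4. Temperature inversion at any temperature: Core and halo

### 4.1. The dephased state

For $b>0$, let now $E=p^2/2+by$. For an even function $\psi$, write $[\psi]$ for its time average along the pendulum orbit of energy $E$. The separatrix is at $E=2b$. The *dephased state* [9,10,11] is
$$
f_b=[f_0]=Z^{-1}e^{-\beta E}\,[e^{-sy}],\qquad s=\beta(b_0-b). \tag{17}
$$
Its relation to the dynamics is established in §4.2.

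**Theorem 2.** *For every $T>0$ and all positive $b\ne b_0$, the profile $T(\vartheta)$ of $f_b$ equals $T$ at exactly one $\vartheta_*\in(0,\pi)$.*

*(i) If $b<b_0$, then $T(\vartheta)<T$ and $n(\vartheta)>n(\vartheta_*)$ for $|\vartheta|<\vartheta_*$. Both inequalities are reversed for $|\vartheta|>\vartheta_*$.*

*(ii) If $b>b_0$, then $T(\vartheta)>T$ for $|\vartheta|<\vartheta_*$ and $T(\vartheta)<T$ for $|\vartheta|>\vartheta_*$. Moreover, $n(0)>n(\pi)$.*

In case (i), every point of the core is both denser and colder than every point of the halo. The theorem rests on the following lemma.

**Lemma.** *Let $\varphi(y)$ be smooth and strictly decreasing on $[0,2]$, let $g(E)=[\varphi]$, and set*
$$
D(\xi)=\int(\beta p^2-1)\,e^{-\beta p^2/2}\,g(\xi+p^2/2)\,dp .
$$
*There is $\xi_*\in(0,2b)$ such that $D<0$ on $[0,\xi_*)$ and $D>0$ on $(\xi_*,2b]$.*

*Proof. The shape of $g$.* On a librating orbit, $y=Ez/b$, where $z\in(0,1)$ has a time density proportional to
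$$
\{z(1-z)(1-Ez/2b)\}^{-1/2}. \tag{18}
$$
Raising $E$ multiplies this density by an increasing function of $z$. Hence $g$ is strictly decreasing on $(0,2b)$.

On a rotating orbit, the time density of $\vartheta$ is proportional to $(E-by)^{-1/2}$. Raising $E$ multiplies it by a decreasing function of $y$. Hence $g$ is strictly increasing on $(2b,\infty)$. It tends to the uniform average $g_\infty$ of $\varphi$, with $g-g_\infty=O(1/E)$. Near the separatrix the time concentrates at $y=2$, so $g$ is continuous.

*At most one zero.* Integration by parts gives
$$
D(\xi)=2\sqrt2\,e^{\beta\xi}\int_\xi^\infty(E-\xi)^{1/2}e^{-\beta E}\,dg(E). \tag{19}
$$
In particular, $D(2b)>0$.

For $\xi<\xi'<2b$, the ratio $r(E)=\{(E-\xi')_+/(E-\xi)\}^{1/2}$ is nondecreasing, and strictly increasing for $E>\xi'$. So $r(E)-r(2b)$ has the same sign as $dg$. Inserting this factor in (19) gives
$$
e^{-\beta\xi'}D(\xi')>r(2b)\,e^{-\beta\xi}D(\xi).
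$$
Thus $D(\xi)\ge0$ implies $D(\xi')>0$. Since $D$ is continuous, it remains to prove that $D(0)<0$.

*The centre of the well.* Label orbits by their speed $k$ at $\vartheta=0$, and put $G(k)=g(k^2/2)$ and $k_s=2\sqrt b$. The measure $dG$ is negative below $k_s$ and positive above it. Therefore
$$
D(0)=2\int_0^\infty ke^{-\beta k^2/2}dG<2e^{-\beta k_s^2/2}\int_0^\infty k\,dG=-2e^{-\beta k_s^2/2}\int_0^\infty(G-g_\infty)\,dk .
$$
We show that the last integral is positive.

Let $\sigma(k)$ be the time needed to go from $\vartheta=0$ to the turning point, or to $\pi$ if the orbit rotates. Put $\ell(k)=k\sigma(k)/\pi$. On the region $0<\vartheta<\pi$, $p>0$, we have $d\vartheta\,dp=k\,dk\,dt$. For $k_2>k_s$ this gives
$$
\pi\int_0^{k_2}\ell\,G\,dk=\int_0^\pi\varphi\,\sqrt{k_2^2-2by}\;d\vartheta=\pi k_2g_\infty+O(1/k_2).
$$
The same identity holds with $\varphi=1$. Consequently $\int_0^\infty(\ell-1)\,dk=0$ and $\int_0^\infty\ell\,(G-g_\infty)\,dk=0$. For any $k_1$, it follows that
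$$
\int_0^\infty(G-g_\infty)\,dk=\int_0^\infty\big(1-\ell(k)\big)\big(G(k)-G(k_1)\big)\,dk . \tag{20}
$$

On $(0,k_s)$, $\ell$ increases from $0$ to $\infty$, because the pendulum period grows with the amplitude. Choose $k_1<k_s$ with $\ell(k_1)=1$. The integrand on the right of (20) is then positive for $k<k_s$, except at $k_1$.

For $k>k_s$ we have $\ell>1$, since the speed never exceeds $k$, and also $G(k)<g_\infty$. On the orbit $k_1$, the time density of $|\vartheta|$ is at least $1/(k_1\sigma(k_1))=1/\pi$ throughout its support, which is an interval starting at $0$. As $\varphi$ decreases with $|\vartheta|$, this implies $G(k_1)\ge g_\infty$. So the integrand is positive for $k>k_s$ as well. ∎

*Proof of Theorem 2.* Apply the lemma to $\varphi=\operatorname{sgn}(s)\,e^{-sy}$. By (17), $n(\vartheta)(T(\vartheta)-T)$ is a positive multiple of $\operatorname{sgn}(s)D(by)$. This proves the statements on the temperature.

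Write $f_b=F(E)$ and $\xi=by$. The pressure
$$
P=n\,T(\vartheta)=2\sqrt2\int_\xi^\infty(E-\xi)^{1/2}F\,dE
$$
obeys $dP/d\xi=-n<0$. In case (i), the core therefore has $n=P/T(\vartheta)>P(\xi_*)/T=n(\vartheta_*)$, and the halo has the opposite inequality.

In case (ii), $1\le e^{-sy}<e^{2\beta b}$, so $F(E)>F(E+2b)$. Integrating over $p$ gives $n(0)>n(\pi)$. ∎

### 4.2. Weak couplings and weak quenches

We now connect the sign law to solutions of Eq. (1). Call $\psi$ an *observable* if it is measurable and even, with $|\psi|\le C(1+p^2)$. For a function $A(t)$, put
$$
|A|_{t,\tau}^2=\frac1\tau\int_t^{t+\tau}|A(t')|^2dt' .
$$
Let $\langle\cdot\rangle_0$ be the average over $f_0$, and let $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(f_0)$.

**Proposition.** *Fix the initial equilibrium (2), at any temperature, and an observable $\psi$.*

*(a) Fix $h>0$ and $K>0$. Then*
$$
\lim_{\tau\to\infty}\limsup_{J\to0}\sup_{0\le t\le K/|J|}\Big|\langle\psi\rangle-\iint\psi f_h\Big|_{t,\tau}=0 .
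$$

*(b) Let $(h,J)=(h_0+\varepsilon h',J_0+\varepsilon J')$. Take orbit averages at $b=b_0$, and set*
$$
\chi=\cos\vartheta-[\cos\vartheta],\qquad \gamma=\frac{h'+m_0J'}{1-\beta J_0\|\chi\|^2}.
$$
*The denominator of $\gamma$ is positive, and*
$$
\lim_{\tau\to\infty}\limsup_{\varepsilon\to0^+}\sup_{t\ge0}\Big|\frac{\langle\psi\rangle-\langle\psi\rangle_0}{\varepsilon}-\beta\gamma\,(\psi,\chi)\Big|_{t,\tau}=0 .
$$

The limiting states are those predicted by the rearrangement formula and by linear response [9–12]. We need control of the nonlinear dynamics in order to apply the sign law to them.

*Proof.* Let $L=p\,\partial_\vartheta-b\sin\vartheta\,\partial_p$, acting on even functions. It is skew-adjoint in both $L^2(d\vartheta\,dp)$ and $L^2(e^{-\beta E})$, and smooth compactly supported functions form a core. Its kernel consists of the functions of $E$. It has no other eigenvectors, because the orbital frequency $\Omega(E)$ is strictly monotone on each side of the separatrix.

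We use Wiener's theorem [19]: if a unitary group $\mathcal U_t$ has no eigenvectors, the time average of $|(\psi,\mathcal U_t\psi)|^2$ tends to zero. It implies
$$
\sup_{\|u\|\le1}\frac1\tau\int_0^\tau|(\psi,\mathcal U_tu)|^2dt\to0\qquad(\tau\to\infty). \tag{21}
$$
Indeed, the supremum is the norm of a positive operator whose squared Hilbert-Schmidt norm is $\tau^{-2}\int_0^\tau\!\int_0^\tau|(\psi,\mathcal U_{t-t'}\psi)|^2dt\,dt'$.

*(a)* Take $b=h$. Along trajectories $|d\sqrt{2E}/dt|\le|J|$, so the tails in $p$ are uniformly negligible on the times considered. It therefore suffices to treat $\psi\in L^2(d\vartheta\,dp)$.

The $L^2$ norm of $f$ is conserved, and averages of test functions have bounded time derivatives. Hence, for any $J_j\to0$ and any times $t_j$, a subsequence of $f(t_j+\cdot)$ converges weakly, locally uniformly in time. The limit solves $\partial_tf+Lf=0$ and obeys the same $L^2$ bound. By (21),
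$$
\lim_{\tau\to\infty}\limsup_{J\to0}\sup_{t\ge0}|\langle\psi\rangle|_{t,\tau}=0\qquad\text{if }[\psi]=0 . \tag{22}
$$

For smooth compactly supported $\zeta$, we have $d\langle\zeta(E)\rangle/dt=-Jm\langle\zeta'(E)p\sin\vartheta\rangle$. The function in the last average has zero orbit average. Split the time integral into windows and apply (22). The total change of $\langle\zeta(E)\rangle$ up to times of order $1/|J|$ then tends to zero with $J$.

Such functions $\zeta(E)$ are dense in $\ker L$, and $\langle\zeta(E)\rangle_0=\iint\zeta f_h$. Writing $\psi=[\psi]+(\psi-[\psi])$ completes the proof of (a).

*(b) Stability of the equilibrium.* Put $a=\beta b_0$, and let $v$ be the variance of $\cos\vartheta$ under $f_0$, so that $v=dm_0/da$. Integration by parts gives $m_0/a=\langle\sin^2\vartheta\rangle_0$. The $a$-derivative of this quantity is $-\mathrm{Cov}(\cos^2\vartheta,\cos\vartheta)$. It is negative, because the mean of $\cos\vartheta$ at given $|\cos\vartheta|=z$ is the increasing function $z\tanh az$. Hence $v<m_0/a$.

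Since $J_0m_0\le b_0$, we obtain $\beta J_0v<1$. As $\|\chi\|^2\le v$, the denominator of $\gamma$ is positive.

*Bounds for all times.* Let $\mu=m-m_0$ and $S=\iint f\ln(f/f_0)$. Conservation of energy and entropy gives the identity
$$
TS=\varepsilon(h'+m_0J')\mu+J\mu^2/2 .
$$
We combine it with Gibbs' inequality,
$$
\lambda\big(\langle\psi\rangle-\langle\psi\rangle_0\big)\le S+\ln\big\langle e^{\lambda(\psi-\langle\psi\rangle_0)}\big\rangle_0 . \tag{23}
$$
The choice $\psi=\cos\vartheta$, $\lambda=\mu/v$ gives $S\ge\mu^2/2v-C|\mu|^3$. Since $\beta J_0v<1$ and $\mu(t)$ is continuous with $\mu(0)=0$, we get $|\mu|\le C\varepsilon$ and $S\le C\varepsilon^2$ for all times. The choice $\lambda=\pm\varepsilon/\|\psi\|$ in (23) then gives, for every observable,
$$
\limsup_{\varepsilon\to0}\,\sup_t\,\varepsilon^{-1}|\langle\psi\rangle-\langle\psi\rangle_0|\le C\|\psi\| . \tag{24}
$$

Since $f\le\max f_0$, we also have $\iint(f-f_0)^2\le2S\max f_0\le C\varepsilon^2$. Given $\zeta$ as above, choose a Casimir with $G'(f_0)=\zeta(E)$ and bounded $G''$. Its conservation gives
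$$
\iint\zeta(E)(f-f_0)=O(\varepsilon^2). \tag{25}
$$

*The limit.* For any $\varepsilon_j\to0$ and any $t_j$, a subsequence of $(f(t_j+\cdot)-f_0)/\varepsilon_j$ converges weakly, locally uniformly in time, to some $f_0u$. By (24), $\|u\|\le C$ and the convergence extends to all observables. By (25), $u\perp\ker L$. Passing to the limit in (1) gives
$$
\partial_tu+L\big(u-\beta\{h'+m_0J'+J_0(\chi,u)\}\chi\big)=0 .
$$
Hence $\tilde u=u-\beta\gamma\chi$ solves $\partial_t\tilde u+L\mathcal A\tilde u=0$ on $(\ker L)^\perp$, where $\mathcal A=1-\beta J_0\chi(\chi,\cdot)$ is positive definite. The operator $L\mathcal A$ is a bounded perturbation of $L$, and it is skew-adjoint for the product $(\cdot,\mathcal A\,\cdot)$. By (21), it remains to show that it has no eigenvector.

Suppose that $L\mathcal A\tilde u=i\nu\tilde u$, and put $\eta=\mathcal A\tilde u$. Then
$$
(L-i\nu)\eta=i\nu\beta J_0(\chi,\tilde u)\,\chi .
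$$
If the right side vanishes, then $\eta=0$, since $L$ has no eigenvectors in $(\ker L)^\perp$.

Otherwise $\nu\ne0$, and we take the first angle harmonics on the rotating orbits. Those of $\chi$ are continuous in $E$ and nonzero, because $\cos\vartheta$ is even in the angle variable and decreasing over half a period. The frequency $\Omega(E)$ of these orbits is smooth and takes every positive value. One harmonic of $\eta$ therefore has a singularity $1/(\Omega(E)-|\nu|)$, which is not square integrable. This is a contradiction. ∎

To read off temperatures, take $\psi=p^2-T$ restricted to a range of $|\vartheta|$. In case (a), Theorem 2 applies with $b=h$, for a quench of any size. In case (b), the first-order profile is
$$
T(\vartheta)-T=-\varepsilon\gamma\sqrt{\beta/2\pi}\;D(b_0y),\qquad \varphi=\cos\vartheta ,
$$
and the lemma applies again. Thus, at any coupling and for all times, a weak quench with $h'+m_0J'<0$ produces a cold core and a hot halo in the averaged sense of the proposition. The opposite quench produces a hot core and a cold halo.

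### 4.3. Quenches that do not invert the profile

Theorem 2 compares $T(\vartheta)$ with the initial temperature and does not assert monotonicity. We therefore examine the covariance (3) separately.

In case (b), average the distribution over $[t,t+\tau]$. Uniformly in $t$, the ratio $\mathcal I/\varepsilon$ tends to $\gamma\,\Gamma(a)$ as $\varepsilon\to0$ and then $\tau\to\infty$, where
$$
\Gamma(a)=\big\langle(\beta p^2-1)(y-\langle y\rangle_0)\,[y]\big\rangle_0,\qquad a=\beta b_0 .
$$
To leading order $\ln n=\text{const}-ay$, so $-a\,\mathcal I$ is here the covariance of $T(\vartheta)$ with $\ln n$.

For small $a$, rescale so that $b_0=1$, and replace $y$ by $\cos\vartheta$ in both factors. The function $[\cos\vartheta]=O(1/E)$ is integrable over phase space. Dominated convergence gives
$$
Z\,\Gamma\to-\iint[\cos\vartheta]^2\,d\vartheta\,dp<0\qquad(a\to0).
$$

For large $a$, the density (18) gives $[y]=X/2+X^2/32+O(X^3)$, with $X=p^2/2b_0+y$. Since $p$ and $y$ are independent under $f_0$, only the mixed term $p^2y/32b_0$ contributes at leading order. Using $\mathrm{Var}\,y=1/2a^2+O(a^{-3})$, we find
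$$
\Gamma=\frac1{32a^3}+O(a^{-4})>0\qquad(a\to\infty).
$$

The function $\Gamma$ is real-analytic for $a>0$, being built from Laplace transforms. Its zeros are therefore isolated, and we obtain the following.

**Corollary.** *For every inhomogeneous equilibrium, apart from isolated values of $a$, and every direction $(h',J')$ with $h'+m_0J'\neq0$, one of the two opposite weak quenches gives $\mathcal I<0$ on every sufficiently long time window. For small $a$ it is the quench that tightens the confinement. For large $a$ it is the one that loosens it.*

In these states temperature and density are positively correlated. Small $a$ occurs, for example, just below the critical temperature in zero field. The large-$a$ statement is consistent with Theorem 1, where the size of the quench is held fixed as $T\to0$.

## 5. Concluding remarks

We have proved that quenches produce temperature inversion in the nonlinear Vlasov dynamics of the HMF model. At low temperature this holds for quenches of any size whenever $h+2J>0$, with the amplitude (5). The wave-particle interaction enhances the effect for attractive couplings and opposes it for repulsive ones. At arbitrary temperature, for weak couplings or weak quenches, the direction of the quench decides whether the core or the halo ends up hotter. The genericity proposed in [1] thus holds in a large regime but fails in general.

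Several questions remain open. We have not shown that $\rho(t)$ decays. The bound (6) does not need this, but the value (16) and the reversal in §3.3 are conditional on it. Theorem 1 and part (a) of the proposition cover long but finite times, and our constants are not explicit, so we do not claim to reproduce the particular runs of [1]. Large quenches at intermediate temperature and strong coupling are not covered.

The results also suggest a test with cavity atoms, within the dissipationless regime. Just below the ordering temperature, a small decrease of the pump should invert the temperature profile, and a small increase should do the opposite.
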